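# Algebraic spreading of information in the interacting Stark chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small interacting spin chains in a nearly linear potential show the signatures of many-body localization (MBL), including a logarithmic spreading of information. Whether the spreading remains logarithmic in long chains has been an open question. Here we prove that it does not. We consider the nearest-neighbor XXZ chain at any nonzero tilt and almost any interaction strength, with or without the customary curvature $\alpha n^2/(L-1)^2$. A local pulse can transmit one bit, with arbitrarily small error, over a distance $t^c$ in time $t$, where $c>0$ is an absolute constant. This excludes a logarithmic light cone, and a complete set of exponentially localized integrals of motion, with constants independent of system size. The signal is carried by a dipole moving through a dilute crystal of Wannier-Stark localized particles, and we determine its hopping amplitude asymptotically.

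## I. Introduction

Disorder can localize a quantum particle [1] and can keep an interacting system from thermalizing [2]. Many-body localized (MBL) systems are described by commuting local integrals of motion (LIOMs) with exponentially decaying tails [3]. These imply a logarithmic light cone: after a time $t$, a local perturbation is felt only within a distance of order $\ln t$ [4].

A linear potential also localizes single particles [5]. This led to the proposal of Stark MBL [6], whose signatures have been seen experimentally [7]. Taylor, Schulz, Pollmann and Moessner [8] studied two probes of the logarithmic cone, a modified spin echo and the quantum mutual information. In small chains with a weak curvature, both behaved as in conventional MBL. That work left the thermodynamic limit open.

Later numerical studies found both approximate LIOMs [9] and slow transport [10]. On the rigorous side, De Roeck *et al.* proved that any fixed number of particles has pure point spectrum, and showed by an example that this need not imply dynamical localization [11]. Kloss *et al.* derived delocalization from a discrete symmetry and a nondegenerate spectrum [12]. Their argument concerns infinite times, so it does not constrain the shape of the light cone.

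The closest work is that of Shang, Kim and Kuwahara [13]. For the standard Stark chain they proved a logarithmic bound for well-separated particles, at distances below the particle spacing. They ruled out a logarithmic cone in a different model, whose pair hopping conserves the dipole moment exactly and has a solvable sector. Mobile dipoles are familiar in such constrained models [14]. At a fixed tilt, however, these models are controlled approximations only for a finite time.

In this work we treat the Hamiltonian of Ref. [8] itself,
$$
H=\sum_{n=0}^{L-2}\left(S^x_nS^x_{n+1}+S^y_nS^y_{n+1}+\Delta S^z_nS^z_{n+1}\right)+\sum_{n=0}^{L-1}h_nS^z_n. \tag{1}
$$

**Theorem.** *There is an absolute constant $c>0$ with the following property. For every $\gamma>0$, Lebesgue-almost every $\Delta$ and every $\kappa>0$, there exist $t_0$ and $n_A$ such that, whenever*
$$
t\ge t_0,\qquad L\ge t^3,\qquad |h_{n+1}-h_n+\gamma|\le t^{-3}\ \text{ for all }n,
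$$
*one can find a state $\psi$, a unitary $A$ on $n_A$ consecutive spins, and $\pm1$-valued observables $B_+$ and $B_-$, supported at distance at least $t^c$ to the right and left of $A$, with*
$$
\langle B_\pm(t)\rangle_\psi\ge1-\kappa,\qquad |\langle B_\pm(t)\rangle_{A\psi}|\le\kappa,\qquad \langle B_+(t)B_-(t)\rangle_{A\psi}\le-1+\kappa. \tag{2}
$$

In particular $\|[A,B_+(t)B_-(t)]\|\ge2-3\kappa$. For the potential of Ref. [8], $h_n=-\gamma n+\alpha n^2/(L-1)^2$, the theorem applies for every $\alpha$ and all times $t_0\le t\le[L/(1+4|\alpha|)]^{1/3}$.

We first analyze two distant particles, leaving the calculations to the appendices. We then construct a dilute crystal and its dipole band by a Kirkwood-Thomas expansion [15,16]. Processes that change the dipole moment are controlled by spectral averaging [17] over $\Delta$, so no assumption of strong tilt is needed. Finally we turn the dipole band into a signal and restore the curvature.

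## II. Two distant particles in a linear potential

Until Sec. V B we work on the infinite lattice with $h_n=-\gamma n$. Up to a multiple of the particle number, a Jordan-Wigner transformation gives $H=-\gamma H_u$, where
$$
H_u=\hat P+uV,\qquad V=\sum_xn_xn_{x+1},\qquad \hat P=\sum_x x\,n_x-\epsilon\sum_x(c^\dagger_xc_{x+1}+\mathrm{h.c.}),
$$
with $\epsilon=1/(2\gamma)$ and $u=-\Delta/\gamma$. The Wannier-Stark orbital $m$ has wave function $J_{x-m}\equiv J_{x-m}(2\epsilon)$, and $\hat P=\sum_m m\,a^\dagger_ma_m$ is the dipole moment in this basis.

Given an eigenvalue $P$ of $\hat P$, let $\Pi$ project onto its eigenspace. Vectors in the range of $\Pi$ are *on shell*, and those in its kernel are *off shell*. A *contact vector* is one supported on real-space configurations with $V\ge1$.

Throughout, $s$ is a large integer and
$$
R=\lfloor s/100\rfloor,\qquad \ell=\lceil s^{5/4}\rceil,\qquad N=\lceil s^{\beta s}\rceil,
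$$
where the small absolute constant $\beta$ is chosen in Sec. IV B. We fix an arbitrary $u_0>0$ and allow complex $|u|\le u_0+1$. Constants $C$ may depend on $\epsilon$ and $u_0$. We write $X\lesssim Y$ for $X\le e^{Cs}N^{O(1)}Y$, with an absolute exponent of $N$. Let $\eta_d=\epsilon^d/d!$. Then $|J_n|\le\eta_{|n|}$, $J_n\sim\eta_n$ as $n\to\infty$, and $s^{-d}\lesssim\eta_d\lesssim s^{-d}$ for $d\le5s$.

Let $|g\rangle$ denote two particles in orbitals $m_1<m_2$, with $m_1+m_2=P$ and *gap* $g=m_2-m_1-1$. Most of the contact vector $V|d\rangle$ can be cancelled by a small admixture of smaller gaps. We therefore define
$$
\chi_d=|d\rangle+\sum_{g<d}\chi_d(g)|g\rangle
$$
by requiring the vectors $q_d=V\chi_d$ to be mutually orthogonal. We set $\lambda_d=\|q_d\|^2$ and $\hat\chi_d=\Pi q_d/\lambda_d$, so that $\langle\hat\chi_d,\chi_{d'}\rangle=\delta_{dd'}$. Thus $\hat\chi_d(g)=0$ for $g<d$, $\hat\chi_d(d)=1$, and $\hat\chi_d(d+2)=-\chi_{d+2}(d)$.

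**Lemma 1.** *As $d\to\infty$, $\lambda_d\sim2\eta_d^2$ and $\chi_d(d-2)\sim\epsilon^2/d$. For $d,n\ge1$,*
$$
|\chi_d(d-2n)|+|\hat\chi_d(d+2n)|\le(C/d)^n,\qquad |\chi_d(g)|\le C^d\eta_d/\eta_g. \tag{3}
$$

In a crystal, the same admixtures on neighboring bonds pull the pair apart. The cancellation survives this. Let $\chi_d^{+l}$ be $\chi_d$ with every gap increased by $l$.

**Lemma 2.** *For $|d-s|\le R$ and $0\le l\le s/8$ there is a decomposition, analytic in $u$ and real for real $u$,*
$$
uV\chi_d^{+l}=u\lambda_d\,\mathsf h_{d,l}+(H_u-P)\phi+\rho+\rho'. \tag{4}
$$
*The vector $\mathsf h_{d,l}$ is on shell and vanishes for $g>d+s/2$. For all other $g$ and every fixed $M\ge1$,*
$$
|\mathsf h_{d,l}(g)-\delta_{l0}\hat\chi_d(g)|\le C_M\,\mu_l\,M^{-|g-d|/2}\sqrt{\eta_g/\eta_d}, \tag{5}
$$
*where $\mu_0=s^{-2}$ and $\mu_l=s^{-1/2}$ for $l\ge1$. The vector $\rho$ is the sum of a contact vector and an off-shell vector, both of norm $\lesssim s^{-d-s/4}$. Finally, for $a=1,2$,*
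$$
\|\rho'\|\lesssim s^{-2d-s/4},\qquad \|\phi\|\lesssim s^{s/4-d},\qquad \|s^{\pm(x_a-P/2)/2}\phi\|\lesssim s^{s/4-3d/4}. \tag{6}
$$

These lemmas are proved in Appendices A and B.

## III. A dilute crystal and its dipole excitation

### A. The effective Hamiltonian

We describe $N$ particles by integer heights $k=(k_0,\dots,k_N)$, with $k_0=0$ and $k_N\in\{0,1\}$. Particle $a$ occupies orbital $m_a=(s+1)a+k_a-k_{a-1}$. Bond $i$ joins particles $i$ and $i+1$, and its gap is
$$
d_i=s+k_{i+1}-2k_i+k_{i-1}.
$$
Raising $k_i$ by one lowers $d_i$ by two and raises $d_{i\pm1}$ by one. We call this a *squeeze*, as in the quantum Hall literature [18].

A configuration is *admissible* if all its gaps are nonnegative. We identify it with the monomial $z^k=\prod_iz_i^{k_i}$, so that the scalar product is that of $L^2$ on the unit torus. Its support and depth are
$$
X(k)=\{i:d_i\ne s\},\qquad \operatorname{dep}k=\max\{0,\max_i(s-d_i)\}.
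$$
The perfect crystal is $k=0$. Moving particle $j$ one orbital to the right creates the dipole $k=\sigma_j$, where $\sigma_j(i)$ equals $1$ for $i\ge j$ and $0$ otherwise.

For $|d-s|\le R$ let $f_d(z)=\sum_nf_{d,n}z^n$ with $f_{d,n}=\chi_d(d-2n)$, and let $\Lambda(d)=\lambda_d/\lambda_s$. For other $d$ we set $f_d=1$, and we set $\Lambda(d)=0$ for $d>s+R$. We dress all bonds at once by the linear map
$$
Gz^k=z^k\prod_if_{d_i}(z_i).
$$
This map preserves admissibility and equals the identity plus terms that raise heights. Only finitely many admissible configurations lie above a given one, so $G$ is invertible on their span.

Lemma 2 suggests the effective Hamiltonian $\tilde H=\sum_i\tilde h_i$, defined for $\operatorname{dep}k\le R$ by
$$
G\tilde h_iz^k=\Lambda(d_i)\,z^k\!\!\sum_{l+l'\le s/8}\sum_g f_{d_{i-1},l}\,f_{d_{i+1},l'}\,\mathsf h_{d_i,l+l'}(g)\,z_{i-1}^lz_{i+1}^{l'}z_i^{(d_i+l+l'-g)/2}\!\!\prod_{|n-i|>1}\!\!f_{d_n}(z_n). \tag{7}
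$$
Missing bonds at the ends have $f=1$. All monomials on the right are admissible.

To invert $G$ in (7), call a bond mismatched if its factor is not the $f$ belonging to its new gap. Initially at most five bonds are mismatched. Write each such factor as the correct $f$ times a ratio, and expand the ratios. By (3), their $n$th coefficients are at most $(C/s)^n$. Each resulting squeeze creates at most three new mismatches, and we repeat the procedure.

There are at most $C^r$ histories with $r$ squeezes in total, so their combined absolute amplitude is at most $(C/s)^r$. We obtain
$$
\tilde h_i=\Lambda(d_i)+\sum_{r\ge0}v_{i,r},
$$
where $v_{i,r}$ reads and changes only the gaps in $Y=[i-r-2,i+r+2]$.

For a small fixed $\theta>0$ define the weights
$$
\varpi(d)=(\theta s)^{(d-s)/2},\qquad \Gamma(d)=\max\{1,\Lambda(d)\varpi(d)\}.
$$
For $s\ge s_0(\theta)$, with $C$ independent of $\theta$, the matrix elements satisfy
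$$
\sum_{k'}|v_{i,r}(k',k)|\,e^{2|k'-k|_1}\,\varpi(d_i(k'))\le C\theta\,e^{-20r}\,\Gamma(d_i(k)). \tag{8}
$$
Relative to $\Gamma(d_i(k))$, the contributions are as follows.

- The off-diagonal part of $\hat\chi$ gives $\sum_{n\ge1}(C/s)^n(e^2\theta s)^n\le C\theta$.
- The correction (5) gives $O(s^{-3/2})$ once $M$ is large compared with $1/(\epsilon\theta)$ and $\epsilon$. Here terms with $l+l'\ge1$ carry an extra factor $C/s$.
- Each subsequent squeeze raises $d_i$ by at most one, and so costs $O(s^{-1/2})$.

### B. The dipole band

Define a commutative product by $z^k\star z^{k'}=z^{k+k'}$ if $X(k)\cap X(k')=\emptyset$, and zero otherwise. Exponentials $e^T$ refer to this product. For $k_N=0$ and $k_N=1$, respectively, we use the sizes
$$
|k|=|k|_1+\operatorname{diam}X(k),\qquad |k|_{(j)}=|k-\sigma_j|_1+\operatorname{diam}(X(k)\cup\{j\}).
$$
A configuration $k\neq0$ is *retained* if its size is at most $\ell$ and its depth is at most $R$.

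**Lemma 3.** *There are polynomials $T$ and $U_j=z^{\sigma_j}+W_j$, for $s^3\le j\le N-s^3$, made of retained configurations, analytic in $u$ and real for real $u$, with*
$$
\sup_n\sum_{k:\,n\in X(k)}|T(k)|e^{2|k|}=o(1),\qquad \sum_k|W_j(k)|e^{2|k|_{(j)}}=o(1). \tag{9}
$$
*For $2s^3\le j\le N-2s^3$ they satisfy*
$$
\tilde He^T=(E+\varrho)\star e^T,\qquad \tilde H(U_j\star e^T)=\Big(E'U_j+\sum_{|n|\le\ell}\omega_nU_{j+n}+\varrho_j\Big)\star e^T. \tag{10}
$$
*Here $|E|,|E'|\le CN$, the $\omega_n$ do not depend on $j$, and*
$$
\sum_n\left|\frac{\omega_n}{\omega_*}-\delta_{|n|,1}\right|e^{4|n|}=O(s^{-1/2}),\qquad \omega_*=-\Lambda(s-1)\chi_{s+1}(s-1). \tag{11}
$$
*Each remainder obeys*
$$
\sum_{\operatorname{dep}k\le R}2^{|X(k)|}|\varrho(k)|\lesssim s^{-s},\qquad \sum_{\operatorname{dep}k>R}2^{|X(k)|}s^{-\operatorname{dep}k/2}|\varrho(k)|\lesssim1. \tag{12}
$$

*Proof.* Let $D$ multiply $z^k$ by $D(k)=\sum_i[\Lambda(d_i)-1]$. It is a derivation of $\star$. Put $v=\sum_i\sum_{r\le\ell}v_{i,r}$ and $\mathcal K(T)=e^{-T}\star(ve^T)$, and let $\mathcal K'$ be the derivative of $\mathcal K$. Apart from the terms with $r>\ell$,
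$$
\tilde He^T=[N-1+DT+\mathcal K(T)]\star e^T,
$$
$$
\tilde H(U\star e^T)=U\star\tilde He^T+[DU+\mathcal K'(T)U]\star e^T.
$$

*Norms.* Let $\|\cdot\|$ denote the sums in (9) with the additional weight $\Gamma(k)=\sum_{i\in X(k)}\Gamma(d_i)$. Let $\|\cdot\|_*$ denote them with the additional weight $(\theta s)^{-\operatorname{dep}k/2}$ instead. For retained $k$,
$$
\Gamma(k)\le2|D(k)|(\theta s)^{-\operatorname{dep}k/2}. \tag{13}
$$
To see this, note that $|X(k)|\le\ell+1$, whereas one unit of depth multiplies $\Lambda$ by order $s^2$ and $\Gamma$ by order $s^{3/2}$. Both sums are therefore dominated by the deepest bonds. At depth zero, $\Gamma(k)=|X(k)|$ and $D(k)=-(1+o(1))|X(k)|$.

*Bounds on $\mathcal K$.* Expand $\mathcal K$ in commutators. The $p$-fold commutator of $v_{i,r}$ with $\star$-multiplication by $z^{k^1},\dots,z^{k^p}$ has $2^p$ terms. It vanishes unless every $X(k^a)$ meets $Y$. The output size is at most $\sum_a|k^a|+|k'-k|_1+|Y|$, where $k'-k$ is the height change made by $v_{i,r}$. Multiplication cannot reduce depth, so (8) controls the output weight. The input factor $\Gamma(d_i)$ is at most $\prod_a\Gamma(d_i(k^a))$.

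A given bond $n$ in the output support lies in $Y$ or in some $X(k^a)$. In the first case there are $|Y|$ choices of $i$. In the second, summing $\Gamma(d_i(k^a))$ over the allowed $i$ gives at most $|Y|\Gamma(k^a)$. Each remaining sum over a configuration costs at most $|Y|\|T\|$. The $p$-linear term therefore has norm at most
$$
C\theta\,e^{-20r}e^{2|Y|}(p+1)\,2^p|Y|^{p+1}/p!.
$$
The same estimate holds with one factor in the dipole sector. Summing over $p$ and $r$ shows that, for $\|T\|\le1$, the map $\mathcal K$ and its first two derivatives are bounded by $C\theta$ from $\|\cdot\|$ to $\|\cdot\|_*$. The constant term of $\mathcal K(T)$ is at most $CN$. The omitted terms $r>\ell$ obey the same bounds with an extra factor $e^{-\ell}$. We now fix $\theta$ small.

*The crystal.* Let $Q$ project onto retained configurations. By (13), the map $T\mapsto-D^{-1}Q\mathcal K(T)$ is a contraction with constant at most $1/e$. We take $T$ to be its $\ell$th iterate starting from zero.

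We have $\|\mathcal K(0)\|_*=O(s^{-3/2})$. Indeed, the terms containing (5) have this size, and two or more height changes cost $O(s^{-2})$. A single height change costs $O(1/s)$ and produces depth at least one. Hence $\|T\|=O(s^{-3/2})$.

Each coefficient of $T$ depends only on bonds within distance $O(\ell^2)\ll s^3$. In the bulk it thus agrees with the translation-invariant result on the infinite chain. We construct $U_0$ there, with $k-\sigma_0$ finitely supported, and obtain $U_j$ by translation.

*The dipole.* Put $D_1=D(\sigma_0)$. In this sector $\sum_i(d_i-s)=0$ and $\sum_ii(d_i-s)=-1$. Every configuration therefore has depth at least one. Those other than the $\sigma_n$ have either two gaps equal to $s-1$ or a smaller gap, so $D(k)\ge\frac32D_1$ if they are retained. Let $Q^\perp$ project onto these retained configurations.

Let $\omega_n$ be the coefficient of $z^{\sigma_n}$ in $Q\mathcal K'(T)U_0$. We solve
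$$
W_0=(D-D_1)^{-1}Q^\perp\Big[\sum_n\omega_nW_n-\mathcal K'(T)U_0\Big], \tag{14}
$$
where $W_n$ is the translate of $W_0$. In the norm centered at $0$ we have $\|W_n\|\le e^{4|n|}\|W_0\|$ and $|\sigma_n|_{(0)}\ge2|n|$. On the ball $\|W_0\|\le\Gamma(s-1)$ this gives $\sum_n|\omega_n|e^{4|n|}\le C\theta D_1$. The right side of (14) thus maps the ball into itself with Lipschitz constant $C\theta$.

The leading term is
$$
\left\|\mathcal K'(T)z^{\sigma_0}-\omega_*(z^{\sigma_1}+z^{\sigma_{-1}})\right\|_*=O(s^{-3/2})\,\Gamma(s-1). \tag{15}
$$
Since $\Gamma(s-1)$ is of order $s^{3/2}$, the error includes all terms with $i\ne0$. It also includes those containing $T$, the correction (5), or two or more height changes.

Four single height changes remain. The coefficient $\hat\chi_{s-1}(s+1)$ lowers $k_0$ and gives $\omega_*z^{\sigma_1}$. The other three come from expanding the mismatch
$$
[f_{s+1}(z_{-1})f_{s-1}(z_0)f_s(z_1)]^{-1}.
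$$
Its $z_{-1}$ term gives $\omega_*z^{\sigma_{-1}}$. Its $z_0$ and $z_1$ terms have depths three and two, so they belong to the error. This proves (15). It follows that $\|W_0\|=O(s^{-3/2})\Gamma(s-1)$, which gives (9) and (11).

Finally, let $E$ be $N-1$ plus the constant term of $\mathcal K(T)$, and let $E'=E+D_1$. The remainders come from configurations removed by $Q$, from $r>\ell$, and from stopping the iteration. The remainder $\varrho_j$ also contains $U_j\star\varrho$. The $*$-norm bounds give the second estimate in (12). At depth at most $R$, every contribution gains a factor $e^{-\ell}\le s^{-2s}$, which gives the first. ∎

### C. Pointwise bounds on the wave functions

Our trial states are $\Omega=Ge^T$ and $\Psi_j=G(U_j\star e^T)$.

**Lemma 4.** *(a) Uniformly for $e^{-1}\le|z_i|\le e$, the function $\Omega$ has no zeros, $|\ln\Omega|\le N$, and*
$$
|G(z^k\star e^T)|\le2^{|X(k)|}|z^k\Omega|,\qquad \Psi_j=(1+o(1))z^{\sigma_j}\Omega,\qquad z_n\partial_{z_n}\ln\Omega=o(1).
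$$
*(b) Fix at most four bonds. Group the terms of $G(z^k\star e^T)$ by their undressed gaps on these bonds, and remove the factors $f$ of these bonds. The norms of the groups sum to at most $C2^{|X(k)|}\|\Omega\|$.*

*Proof.* We have $\Omega=Z\prod_if_s(z_i)$. Here $Z$ is the partition function of configurations with disjoint supports and activities
$$
\zeta(k)=T(k)z^k\prod_{i\in X(k)}f_{d_i}(z_i)/f_s(z_i).
$$
Let $Z_{\mathcal B}$ omit the configurations whose support meets a set $\mathcal B$. For $i\notin\mathcal B$,
$$
Z_{\mathcal B}=Z_{\mathcal B\cup\{i\}}+\sum_{k:\ i\in X(k),\ X(k)\cap\mathcal B=\emptyset}\zeta(k)Z_{\mathcal B\cup X(k)}.
$$
Downward induction on $\mathcal B$, as in Ref. [19], together with (9) gives
$$
|Z_{\mathcal B}/Z_{\mathcal B\cup\{i\}}-1|\le\sum_{k:\,i\in X(k)}|\zeta(k)|(3/2)^{|X(k)|}=o(1).
$$
Since $f_d=1+O(1/s)$, this proves all of (a) except its last statement. That statement follows from $\partial Z=\sum_k(\partial\zeta(k))Z_{X(k)}$ and (9), because $k_n\ne0$ forces $X(k)$ to come within distance $|k|$ of $n$.

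For (b), single out the at most four configurations of $e^T$ that meet the chosen bonds. Bound the remaining partition function by the ratio estimate, and sum using (9). ∎

## IV. Stability under the full Hamiltonian

### A. The neglected terms

In this section norms are measured in units of $\|\Omega\|$, and $P$ is the dipole moment of the trial state concerned. We call a vector *negligible* if it is a sum of three parts, each analytic in $u$:

1. a vector of norm $\lesssim s^{-2s-R/2}$;
2. a contact vector of norm $\lesssim s^{-s-R/2}$;
3. a vector $(H_u-P)\phi$ with $\|\phi\|\lesssim s^{-R/2}$.

An off-shell vector of norm $\lesssim s^{-s-R/2}$ is also negligible. It equals $(\hat P-P)\phi=(H_u-P)\phi-uV\phi$ for some $\phi$ of no larger norm, because $\hat P$ has integer spectrum.

**Lemma 5.** *The following vectors are negligible:*
$$
(H_u-P-u\lambda_sE)\Omega,\qquad (H_u-P-u\lambda_sE')\Psi_j-u\lambda_s\sum_n\omega_n\Psi_{j+n}. \tag{16}
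$$

*Proof.* We label the particles, write $V=\sum_{a<b}V_{ab}$, and antisymmetrize at the end. At least $N-4$ particles always remain in strictly ordered orbitals, so antisymmetrization costs at most $N^2$.

Since $\sum_ns^{|n|}|J_n|\le2e^{\epsilon s}$, exponential weights on a position can be traded for the same weights on the orbital index. Thus
$$
\|V_{ab}\psi\|\lesssim\|s^{m_a-m_b}\psi\|,\qquad \|V_{ab}\psi\|\lesssim\|s^{\pm(x_a-m_b)/2}\psi\|. \tag{17}
$$
Let $\Psi=Gx$ be $\Omega$ or $\Psi_j$. It is on shell, so $(H_u-P)\Psi=uV\Psi$. We first compare this with $u\lambda_sG\tilde Hx$, using Lemma 4(b) to sum over gaps.

*Non-neighboring particles.* For $b\ge a+2$, expand the factors $f$ on bonds $a$ and $a+1$. Each squeeze reduces the sum of their gaps by one and costs $C/s$. Squeezes on other bonds cannot reduce this sum. By (17), $\|V_{ab}\Psi\|\lesssim s^{-2(s-R)}$, which is negligible.

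*Neighboring particles.* For the pair $(i,i+1)$, group by the gaps on bonds $i-1,i,i+1$ and expand the two outer factors $f$. In each term the pair is in the state $\chi_d^{+(l+l')}$ with $d=d_i$, or in $|d+l+l'\rangle$ if $d>s+R$. Its dipole moment $P_2$ is fixed by the orbitals of the other particles.

By (3) and (17), terms with $d>s+R$ or $l+l'>s/8$ give contact vectors of norm $\lesssim s^{-s-R}$. To the others we apply (4). The terms $\mathsf h$ add up to exactly $u\lambda_sG\tilde h_ix$, and the terms $\rho,\rho'$ are negligible.

The term containing $\phi$ is of type 3, except that it omits the interactions $V_{ab}$ of all other pairs. We bound these as contact vectors.

- Suppose $a\in\{i,i+1\}$ and $b$ is any other particle. Then $|m_b-P_2/2|\ge d/2+3s/4-R$, with a sign fixed by $b$. Equations (6) and (17) give the bound $s^{-d-s/8+R/2}$.
- Suppose neither particle belongs to the pair. Then they span either bond $i$ or a bond $n$ with $|n-i|>1$. In the latter case we expand $f_{d_n}$ using the second estimate in (3). In both cases the bound is $s^{s/4-d}s^{-(s-R)}$.

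Both bounds are negligible.

*The remainders in (10).* The part of $u\lambda_sG(\varrho\star e^T)$ with depth at most $R$ is of type 1, by (12) and Lemma 4(a). For the rest we use the two-particle identity
$$
|g\rangle=\sum_{d\ge g}\chi_d(g)\,\Pi q_d/\lambda_d.
$$
The series converges by (3), and both sides have the same scalar product with every $\chi_{d'}$. Splitting it at $d=5s$ shows, for $g\le2s$, that $|g\rangle=\Pi y+y'$. Here $y$ is a contact vector, $\|y\|\lesssim s^g$, and $\|y'\|\lesssim s^{g-5s}$.

Given $k$ with depth above $R$, choose a deepest bond. Its factor $f$ equals $1$. Expanding the factors of its two neighbors gives terms with gap $g=s-\operatorname{dep}k+l\le2s$ and amplitude at most $(C/s)^l$. By (12), the total norm of the resulting vectors $y$ is
$$
\lesssim\max_{k,l}\;s^{-2s}\,s^{\operatorname{dep}k/2}\,s^{-l}\,s^{g}\le s^{-s-R/2}.
$$
Since $\Pi y=y-(1-\Pi)y$, this contribution is negligible. The vectors $y'$ give a contribution of type 1. ∎

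### B. Averaging over the interaction strength

The contact errors are much larger than the width of the dipole band. For most $u$, however, they matter only at second order, as in the golden rule. For a fixed contact vector $\rho$ and $\lambda>0$, the spectral averaging bound [17] reads
$$
\int_{\mathbb R}\|(H_u-P-i\lambda)^{-1}\rho\|^2\,du\le\pi\|\rho\|^2/\lambda. \tag{18}
$$

We recall its proof. The function $F(u)=\langle\rho,(H_u-P-i\lambda)^{-1}\rho\rangle$ is analytic with positive imaginary part for $\operatorname{Im}u\le0$. Since $V\ge1$ on the support of $\rho$, the Cauchy-Schwarz inequality gives $|F(-iy)|\le\|\rho\|^2/y$ for $y>0$. The Poisson representation, with $y\to\infty$, yields $\int\operatorname{Im}F\,du\le\pi\|\rho\|^2$. On the real axis, $\operatorname{Im}F$ is $\lambda$ times the integrand of (18).

Let $\xi$ be $(H_u-P-i\lambda_s)^{-1}$ applied to any of the vectors (16). Parts of types 1 and 3 contribute $\lesssim s^{-R/2}$ to $\|\xi\|$.

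For type 2, cover $[-u_0,u_0]$ by $O(N)$ intervals of length $1/N$. On concentric discs of radius $1/N$, the norm $\|\Omega\|$ varies by a bounded factor, by $|\ln\Omega|\le N$ and Cauchy's estimate. Expand the contact vector in its Taylor series on each disc and apply (18) to each coefficient. This gives
$$
\int_{-u_0}^{u_0}\|\xi\|^2\,du\lesssim s^{-R}.
$$

Choose $\beta$ so small that $N^3$ times the factor hidden in $\lesssim$ is at most $s^{R/10}$ for large $s$. By Chebyshev's inequality, all the vectors $\xi$ have norm at most $s^{-R/4}$ outside a set of $u$ of measure at most $s^{-R/4}$. These measures are summable in $s$. By the Borel-Cantelli lemma, almost every $u$ lies outside these sets for all large $s$. Fix such a $u\ne0$.

Subtract from each trial state its own $\xi$. Its error in (16) was $(H_u-P)\xi-i\lambda_s\xi$, so the corrected states satisfy the same equations with errors of norm at most
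$$
CN\lambda_s\,s^{-R/4}. \tag{19}
$$

## V. Propagation of the signal, and the effect of curvature

### A. Motion of the dipole

Normalize $\|\Omega\|=1$. Consider vectors $F_j=g_jz^{\sigma_j}\Omega$, where $g_j$ is analytic and bounded by $a$ for $|\ln|z_n||\le1/2$. We estimate their overlaps by a complex translation [20]. For $i<j$, the scalar product $\langle F_i,F_j\rangle$ is unchanged if $z_i,\dots,z_{j-1}$ are multiplied by $e^{-1/2}$ in $F_i$ and by $e^{1/2}$ in $F_j$. Lemma 4(a) then gives
$$
|\langle F_i,F_j\rangle|\le a^2e^{-|i-j|/4}.
$$

The height operator is $\hat k_n=z_n\partial_{z_n}$. By Lemma 4(a) and Cauchy's estimate, $(\hat k_n-\sigma_j(n))\Psi_j$ has the form $F_j$ with $a=o(1)$. Uniformly in $n$ and in the coefficients $c_j$, therefore,
$$
\|\hat k_n\Omega\|=o(1),\qquad \Big\|\sum_jc_j(\hat k_n-\sigma_j(n))\Psi_j\Big\|^2=o(1)\sum_j|c_j|^2. \tag{20}
$$
In particular, distinct $\Psi_j$ have overlap $o(1)$. Together with the exponential bound, this shows that their Gram matrix is $1+o(1)$ in operator norm. The corrections $\xi$ do not affect this conclusion.

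By (11) and Lemma 1, the hopping amplitude of the dipole in the units of (1) is
$$
\mathcal J=|\Delta\lambda_s\omega_*|\sim\frac{2|\Delta|\,(2\gamma)^{-2s}}{s!\,(s-1)!}. \tag{21}
$$
The ratio $\mathcal J/N^{1/4}$ changes by only a power of $s$ when $s$ increases by one. For every large $t$ we can thus choose $s$ such that $\mathcal T=\mathcal Jt$ lies between $N^{1/4}$ and $N^{1/3}$.

The dispersion $e(q)=\omega_*^{-1}\sum_n\omega_ne^{-inq}$ equals $2\cos q+o(1)$ for $|\operatorname{Im}q|\le2$. Let $j_0=\lfloor N/2\rfloor$. A plane wave restricted to $|j-j_0|\le N/4$ is an approximate eigenvector of the self-adjoint operator $H_u$. Its boundary error and (19) imply $|\operatorname{Im}e(q)|=O(N^{-1/2})$ for real $q$. Hence $|e^{\pm i\mathcal Te(q)}|=1+o(1)$.

Set
$$
c_j=\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,e^{iq(j-j_0)\mp i\mathcal Te(q)},
$$
with the upper sign if $\Delta\omega_*>0$. Shifting the contour gives $|c_j|\le e^{C\mathcal T-|j-j_0|}$, so terms with $|j-j_0|>N/4$ can be dropped. Duhamel's formula and (19) give, up to overall phases and errors $O(N^2s^{-R/4})$,
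$$
e^{-iHt}\Omega=\Omega,\qquad e^{-iHt}\Psi_{j_0}=\sum_jc_j\Psi_j. \tag{22}
$$

By Parseval's identity, every moment of $(j-j_0)/\mathcal T$ with weights $|c_j|^2$ converges to the corresponding moment of $2\sin q$ with uniform $q$. This limiting law is symmetric and has no atom at zero. With $n_*=\lceil\sqrt{\mathcal T}\rceil$, each of the regions $j\le j_0-n_*$ and $j>j_0+n_*$ therefore has weight $\frac12+o(1)$.

Now choose
$$
A=\exp\left[\tfrac\pi2\left(a^\dagger_{m+1}a_m-a^\dagger_ma_{m+1}\right)\right],\qquad m=(s+1)j_0.
$$
By (20), the heights near $j_0$ vanish in $\Omega$ with probability $1-o(1)$. Thus $A\Omega=\Psi_{j_0}+o(1)$.

Cut the orbitals $0,\dots,(s+1)(N+1)$ at the midpoints of bonds $j_0\pm n_*$ of the perfect crystal. Let $B_\pm$ be the parities of the dipole moments of the two outer pieces, with signs chosen so that both equal $1$ for $k=0$.

In the states (22), any fixed number of heights lie in $\{0,1\}$ with probability $1-o(1)$, by (20). With this probability,
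$$
B_-=(-1)^{k_{j_0-n_*}},\qquad B_+=(-1)^{k_N-k_{j_0+n_*}}.
$$
Both equal $1$ in the crystal. After the pulse, exactly one of them is reversed, according to the direction taken by the dipole, and the two directions are equally likely. This is (2) with error $o(1)$.

### B. Finite chains and curvature

Each of $A$ and $B_\pm$ is, up to a sign, the exponential of a one-body operator. Restricting that operator to a set of lattice sites changes the exponential by at most the trace norm of the discarded part.

The orbitals decay faster than exponentially. We can therefore restrict $A$ to a fixed number $n_A$ of sites with error $\kappa/10$. We restrict $B_\pm$ to their orbital intervals enlarged by $n_*s/4$, with error $o(1)$. Taking the sign of the Hermitian part makes $B_\pm$ exactly $\pm1$-valued. All three operators conserve particle number on intervals, so they are also local in the spins.

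The distance from $A$ to $B_\pm$ is at least $n_*s/2\ge N^{1/8}$. Equation (21) gives $s^s\le t\le s^{3s}$, so we may take $c=\beta/24$.

Center the crystal at the middle $n_0$ of the chain. Its gaps are $O(\ell)$, so its length is at most $Ns^2\ll t$. The expectation of $\sum_xe^{|x-n_0|}n_x$ grows at most as $e^{Ct}$, because only the hopping fails to commute with this operator. Up to an exponentially small error, all particles thus remain within $Ct$ of $n_0$, far from the ends of the chain.

In this region $h_n$ differs from a linear potential of slope $-\gamma$ by at most $Ct^{-2}$. Duhamel's formula bounds the resulting change of the evolved state by $CN/t=o(1)$. We take $\psi$ to be $\Omega$ restricted to the chain and normalized. Since $u_0$ was arbitrary, the theorem follows. ∎

### C. Consequences for LIOMs and mutual information

Suppose that, up to a multiple of the total $S^z$, the Hamiltonian is a sum of mutually commuting terms $H_n$. Suppose also that, for every $r$, each $H_n$ lies within $C(1+|n-n_0|)^Ce^{-r^a}$ in norm of an operator supported within $r$ sites of $n$. Here $C,a>0$ are independent of $L$. This covers LIOM Hamiltonians whose tails and couplings decay exponentially or as stretched exponentials, and the prefactor allows for the tilt.

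Let $B$ be at distance $r$ from $A$. Because the $H_n$ commute, those with $|n-n_0|>r/2$ can be omitted from the evolution of $A$ at a total cost $t\sum\|[H_n,A]\|$. The others can be truncated to radius $r/4$. This gives
$$
\|[A,B(t)]\|\le Ct\,e^{-(r/C)^a}.
$$
At $r=t^c$ the right side tends to zero, contradicting the theorem. For every $\gamma>0$, every $\alpha$ and almost every $\Delta$, the model of Ref. [8] therefore has no such representation.

Equation (2) also says that $B_+$ and $B_-$ yield two almost fair and almost perfectly anticorrelated bits. Mutual information cannot increase under local measurements. At time $t$, two regions separated by at least $2t^c$ therefore share a quantum mutual information of at least $\ln2$, up to an error that vanishes with $\kappa$.

## VI. Conclusion and perspectives

We have shown that information spreads at least algebraically in the interacting Stark chain, however strong the tilt. A curvature that scales as $\alpha/L^2$ does not prevent this. The logarithmic behavior found in small systems thus cannot be extended to a state-independent light cone in the thermodynamic limit.

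The result has three limitations. The exponent $c$ is very small, and we have not optimized it. A set of interaction strengths of measure zero is excluded, which must contain $\Delta=0$. Finally, the states are specially prepared, with a density of order $\ln\ln t/\ln t$. The theorem therefore does not determine the dynamics at a fixed density or at infinite temperature, and it does not conflict with existing numerical or experimental observations.

Within the time window we control, the dipole moves ballistically with the hopping amplitude (21). We expect that treating collisions of three or more particles in the same way would increase $c$. Whether a curvature that stays fixed as $L\to\infty$ produces true MBL remains open.

## Appendix A: Proof of Lemma 1

Write a two-particle contact vector as $y(\nu)$, where $\nu=x_1+x_2-P$. The components of $V|g\rangle$ are
$$
\Phi(\nu,g)=J_{(\nu+g)/2}J_{(\nu-g)/2}-J_{(\nu+g)/2+1}J_{(\nu-g)/2-1}.
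$$
Here $\nu$ and $g$ have the same parity, and $\Phi(-\nu,g)=(-1)^g\Phi(\nu,g)$. We identify $y$ with $\sum_\nu y(\nu)w^\nu$. The Bessel generating function then identifies $V|g\rangle$ with
$$
\varphi_g(\tau)=I_g(\tau)-I_{g+2}(\tau)=\frac2\pi\int_{-1}^1e^{\tau x}\,\mathsf U_g(x)\sqrt{1-x^2}\,dx,\qquad \tau=2\epsilon(w-w^{-1}).
$$
Here $I_g$ is a modified Bessel function and $\mathsf U_g$ is a Chebyshev polynomial of the second kind.

The function $\varphi_g$ has a zero of order exactly $g$, so the vectors $V|g\rangle$ are linearly independent. Moreover,
$$
|\varphi_g(\tau)|\le\frac{|\tau/2|^ge^{|\tau|}}{g!},\qquad |\varphi_g^{(n)}(0)|\le1,\qquad \mathsf U_g(\partial_\tau)\varphi_{g'}(0)=\delta_{gg'}. \tag{A1}
$$
The absolute values of the coefficients of $\mathsf U_g$ sum to at most $3^g$. The image of the circle $|w|=2$ encloses the disc $|\tau|<3\epsilon$, which we use for Cauchy estimates.

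*Finite sections.* For $\nu,g\ge0$ of fixed parity put $\mathsf F(\nu,g)=\Phi(\nu,g)/\sqrt{\eta_\nu\eta_g}$. The inequality $(m+n)!(m-n)!\le4^nm!^2$ gives
$$
|\mathsf F(\nu,g)|\le C^{n+1}/n!,\qquad n=|\nu-g|/2. \tag{A2}
$$
Along each diagonal, $\mathsf F(\nu,g)\to J_{(\nu-g)/2}$. Thus $\mathsf F$ is a compact perturbation of the Toeplitz operator with symbol $e^{\epsilon(w-1/w)}$. After conjugation by $M^{\pm g/2}$, the same holds with $w$ rescaled. These symbols have no zeros and have winding number zero, so the operators are Fredholm of index zero.

They are also injective. If $\mathsf Fb=0$ and $b$ grows at most exponentially, then $\sum_gb(g)\eta_g^{-1/2}\varphi_g$ converges locally uniformly to zero. The orders of the zeros force $b=0$.

We now use the finite section theorem [21]. If a Toeplitz operator has a continuous nonvanishing symbol of winding number zero, then every invertible compact perturbation of it has invertible large finite sections, with uniformly bounded inverses. For the section $\mathsf F_<$ on indices below $d$, this gives, for every $M$ and large $d$,
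$$
|\mathsf F_<^{-1}(g,\nu)|\le C_MM^{-|\nu-g|/2}. \tag{A3}
$$

*Decay.* Put $b(g)=\chi_d(g)\sqrt{\eta_g/\eta_d}$, so that $q_d(\nu)=\sqrt{\eta_\nu\eta_d}\,(\mathsf Fb)(\nu)$. The vector $\chi_d$ minimizes $\|V\chi\|$ among vectors of its form. By (A3), there is such a vector with exponentially decaying $b$ and no contact amplitude at $|\nu|<d$. Hence $\|q_d\|\le C\eta_d$.

Let $p(\nu)=(2-\delta_{\nu0})\sqrt{\eta_\nu/\eta_d}\,q_d(\nu)$. Orthogonality says that $\sum_{\nu\ge0}\mathsf F(\nu,g)p(\nu)=0$ for $g<d$. We have $|p(\nu)|\le C\eta_d$ for $\nu\ge d$, so (A2) and (A3) give
$$
|p(\nu)|\le C_M\eta_dM^{-(d-\nu)/2}\qquad(\nu<d). \tag{A4}
$$
It follows that $|(\mathsf Fb)(\nu)|\le C_Md^{-2}M^{-(d-\nu)/2}$ for $\nu<d$. Applying (A3) again, with $b(d)=1$, we obtain
$$
|b(g)|\le C_MM^{-(d-g)/2},\qquad |q_d(\nu)|\le C\sqrt{\eta_{|\nu|}\eta_d}. \tag{A5}
$$
Since $\sqrt{\eta_d/\eta_{d-2n}}\le(e\epsilon/d)^n$, this proves the first bound on $\chi_d$ in (3). The bound on $\hat\chi_d$ follows by induction from $\langle\hat\chi_d,\chi_{d+2n}\rangle=0$.

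*Asymptotics.* By (A5), every limit point of $\sum_nb(d-2n)w^n$ is an entire function $\mathsf b(w)$ with $\mathsf b(0)=1$. Since $(\mathsf Fb)(d-2n)\to0$ for $n\ge1$, the function $\mathsf b(w)e^{\epsilon(1/w-w)}$ contains no positive powers of $w$. Liouville's theorem gives $\mathsf b(w)=e^{\epsilon w}$.

Therefore $b(d-2)\to\epsilon$ and $(\mathsf Fb)(d)\to1$. The first limit gives $\chi_d(d-2)\sim\epsilon^2/d$. The second, with (A4) and (A5), gives $\lambda_d\sim2\eta_d^2$.

Finally, $\|q_d\|\le C\eta_d$ and (A5) imply $\sum_\nu2^{|\nu|}|q_d(\nu)|\le C^d\eta_d$. By (A1) and Cauchy's estimate,
$$
|\chi_d(g)|=\left|\mathsf U_g(\partial_\tau)q_d\big|_{\tau=0}\right|\le C^dg!\,\eta_d.
$$
This is the second bound in (3). Finitely many small $d$ are covered by enlarging $C$. ∎

## Appendix B: Proof of Lemma 2

On two-particle vectors we use the norm
$$
\|y\|_d=\sum_{x_1<x_2}|y(x_1,x_2)|\,M^{\left||\nu|-d\right|/2}\sqrt{\eta_{|\nu|}/\eta_d}.
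$$
Let $\mathsf O$ project onto the outer region $|\nu|>s/4$. Applying (A4) with a larger $M$ gives $\|q_d\|_d\le C_M\eta_d$ and $\|(1-\mathsf O)q_d\|_d\le C_Ms^{-2}\eta_d$. For a contact vector $y$, (A2) gives
$$
|(\Pi y)(g)|\le C_M\sqrt{\eta_d\eta_g}\,M^{-|g-d|/2}\|y\|_d. \tag{B1}
$$

*Increasing the gap.* Raising $g$ by $l$ multiplies the Laplace transform of $\varphi_g$ by
$$
\left(p-\sqrt{p^2-1}\right)^l=\sum_{n\ge l}c_{ln}p^{-n},\qquad c_{ln}\ge0,\qquad \sum_nc_{ln}=1.
$$
Hence $V\chi_d^{+l}=\sum_nc_{ln}\mathcal I^nq_d$, where $\mathcal I$ is integration from $\tau=0$. In components,
$$
\nu\,(\mathcal Iy)(\nu)=2\epsilon\,[y(\nu-1)+y(\nu+1)],
$$
and the component $\nu=0$ is fixed by vanishing at $w=1$. Thus $\mathcal I$ is bounded in the $1$-norm.

The operator $\mathcal I_1=\mathsf O\mathcal I\mathsf O$ has norm $O(1/s)$ in the $1$-norm and $O(s^{-1/2})$ in $\|\cdot\|_d$. Put
$$
y_0=\sum_nc_{ln}\mathcal I_1^n\mathsf Oq_d.
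$$
For $l=0$ this is $\mathsf Oq_d$. For $l\ge1$ it satisfies $\|y_0\|_d\le C_Ms^{-1/2}\eta_d$.

*The inner region.* The difference $F=V\chi_d^{+l}-y_0$ equals $\sum_nc_{ln}\sum_{m\le n}\mathcal I^{n-m}p_m$, where
$$
p_0=(1-\mathsf O)q_d,\qquad p_m=(1-\mathsf O)\,\mathcal I\,\mathcal I_1^{m-1}\mathsf Oq_d\quad(m\ge1).
$$
Each $p_m$ is a polynomial in $\tau$ of degree at most $s/4$, and $\sum_m\|p_m\|_1\le C\eta_d$. Cauchy's estimate gives $|F^{(n)}(0)|\lesssim s^{s/4-d}$, uniformly in $n$.

Let $\phi_1$ be the on-shell vector with components $\mathsf U_g(\partial_\tau)F(0)$ for $g\le s/2$, and zero otherwise. It satisfies both bounds on $\phi$ in (6); for the weighted bound we trade positions for orbital indices as in (17).

By (A1), the derivatives of $F-V\phi_1$ at zero vanish up to order $s/2$, and the others are $\lesssim s^{s/4-d}$. Summing the Taylor series on $|w|=1$ gives
$$
\|F-V\phi_1\|\lesssim s^{-d-s/4}.
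$$
Also $uV\phi_1=(H_u-P)\phi_1$, because $\phi_1$ is on shell.

*The outer region.* In real space, $H_u-P$ is multiplication by $\nu$ plus bounded hopping and interaction terms. Its restriction to the range of $\mathsf O$ has an inverse $\mathcal R_u$, given by a Neumann series. A hop changes the weight in $\|\cdot\|_d$ by a factor $O(|\nu|^{1/2})$. In this norm, therefore, $\mathcal R_u=O(1/s)$ and $\mathcal R_u-\mathcal R_0=O(s^{-2})$.

Define
$$
\phi_2=u\mathcal R_uy_0,\qquad y=y_0-V\phi_2,\qquad y_\partial=(1-\mathsf O)(\hat P-P)\phi_2.
$$
Then $(\hat P-P)\phi_2=uy+y_\partial$. Applying $\Pi$ gives $\Pi y_\partial=-u\Pi y$, and so
$$
uy_0=(H_u-P)\phi_2+u\Pi y-(1-\Pi)y_\partial.
$$
The vector $y_\partial$ is supported where $|\nu|$ is within one of $s/4$. The weight in $\|\cdot\|_d$ is $\gtrsim s^{(d-s/4)/2}$ there, which gives $\|y_\partial\|\lesssim s^{-d-s/4}$.

Clearly $\|\phi_2\|\lesssim s^{-d}$. By (A5), $\|s^{|\nu|/2}q_d\|_1\lesssim s^{-d/2}$, so the Cauchy-Schwarz inequality gives $\|s^{|\nu|/4}q_d\|_1\lesssim s^{-3d/4}$. The series for $y_0$ and $\mathcal R_u$ also converge with the weight $s^{\max_a|x_a-P/2|/2}$. Thus $\phi_2$ satisfies (6) as well.

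It remains to estimate $\Pi y$. The map
$$
\psi(x_1,x_2)\mapsto(-1)^{x_1+x_2}\psi(P-x_2,P-x_1)
$$
anticommutes with $\hat P-P$ and commutes with $\mathsf O$ and $V$. The vector $y_0$ and all $V|g\rangle$ lie in the same eigenspace of this map. Hence $\Pi V\mathcal R_0y_0=0$, and
$$
\Pi y=\Pi y_0-u\Pi V(\mathcal R_u-\mathcal R_0)y_0.
$$
Let $\mathsf h_{d,l}$ be the part of $\Pi y/\lambda_d$ with $g\le d+s/2$. Then (B1) gives (5). By (3) and (B1), the discarded part $\rho'$ of $u\Pi y$ has norm $\lesssim s^{-2d-s/4}$.

Equation (4) follows with $\phi=\phi_1+\phi_2$ and $\rho=u(F-V\phi_1)-(1-\Pi)y_\partial$. ∎
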